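\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\ks}{k_{\mathsf{short}}}
\newcommand{\kl}{k_{\mathsf{long}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\E}{E}

\title{Nobody Waits Long:\\ Three-Way Online Correlated Selection with Optimal Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{$n$-way online correlated selection (OCS)} algorithm receives $n$ elements at each timestep and must choose one of them on the spot. It has \emph{guarantee} $F$ if it misses an element throughout disjoint runs of $k_1,\dots,k_m$ consecutive appearances with probability at most $\prod_i F(k_i)$. The three-way OCS of Shin and An has a guarantee that is exponential in $k$. To our knowledge, so do all later constructions.

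We determine the optimal decay. For every fixed $n$, it is $F(k)=\exp(-\Theta((n/(n-1))^k))$. If each choice is also required to be exactly uniform, we attain this bound up to a polynomial factor in the exponent. The algorithm can be wrapped around any existing OCS at an arbitrarily small cost for short runs. For $n=3$, we obtain a single algorithm that improves both constants in the theorem of Shin and An and has a doubly exponential guarantee with the optimal base $3/2$.
\end{abstract}

\section{Introduction}\label{sect:intro}

In \emph{online correlated selection (OCS)}, subsets of a ground set arrive one at a time, and the algorithm must commit to one member of each subset before it sees the next. The algorithm is \emph{$n$-way} if all subsets have $n$ members. Fix an element $u$. A run of consecutive timesteps among those containing $u$ is called a \emph{window} of $u$. Independent uniform choices miss $u$ throughout a window of length $k$ with probability $(1-1/n)^k$. An OCS should do better, and the savings from different windows should multiply. We say that it has \emph{guarantee} $F$ if it misses $u$ throughout disjoint windows of lengths $k_1,\dots,k_m$ with probability at most $\prod_i F(k_i)$.

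Fahrbach, Huang, Tao, and Zadimoghaddam~\cite{fahrbach} introduced two-way OCS in order to beat the ratio $1/2$ for edge-weighted online bipartite matching. They asked how good the guarantee can be, and whether larger subsets can be handled. Shin and An~\cite{shinan} gave a three-way OCS with guarantee
\begin{equation}\label{eq:eta}
\eta_{\delta_1,\delta_2}(k):=\Big(\frac23\Big)^k(1-\delta_1)^{k-1}(1-\delta_2)^{\max(k-2,0)},
\end{equation}
where $\delta_1\approx0.0310$ and $\delta_2\approx0.0166$. Other constructions are known (Section~\ref{ss:related}), but every guarantee of this product form that we know of is exponential in $k$. For algorithms that compare independently generated scores, this is unavoidable (Observation~\ref{obs:scores}). By contrast, suppose we care only about the single window that begins at an element's first appearance. Then Gao et al.~\cite{gao} showed that the optimal bound for $n=2$ is $2^{-2^k+1}$.

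In this paper, we show that doubly exponential decay is possible for all windows at once, in product form, and for every $n$. We also identify the optimal base, which is
\[
\lambda:=\frac{n}{n-1}.
\]

Our algorithm is a wrapper around an existing OCS. Each element issues a \emph{request} now and then. A timestep in which some participant has a pending request is taken away from the existing OCS and handed to the participant that has been held up the most. Simply choosing that participant already gives the optimal decay. However, it biases the choices slightly, so that $F(1)$ may exceed $1-1/n$. To remove the bias, we let an element win exactly one out of every $n$ timesteps handed to it, at a random position. This creates a new difficulty. An element now needs several timesteps, so after one long wait it could hold up others several times. We prevent this by lowering its priority by a logarithmic amount whenever it is served.

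In Section~\ref{sect:alg}, we show by a potential argument that holding up an element for $k$ timesteps takes a connected cluster of roughly $\lambda^k$ requests. Requests are rare, so such a cluster is exponentially unlikely in its size. For the product form, it is essential that different windows cannot share this cost, so our potentials lose value at the timesteps that are charged to the windows. In Section~\ref{sect:general}, we combine these facts with the guarantee of the wrapped algorithm and obtain the following theorems.

\begin{theorem}[three-way OCS]\label{thm:three}
There are a constant $c>0$ and a three-way OCS with the following property. For every element $u$ and all disjoint windows of $u$ of lengths $k_1,\dots,k_m$, the probability that $u$ is chosen in none of them is at most
\[
\prod_{i=1}^m\min\left\{\eta_{\delta_1,\delta_2}(k_i),\ \exp\Big(-c\,\frac{(3/2)^{k_i}}{k_i^{10}}\Big)\right\},
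\]
where $\delta_1=0.086$ and $\delta_2=0.019$.
\end{theorem}

\begin{theorem}[$n$-way OCS]\label{thm:general}
For every $n\ge2$ and $\varepsilon>0$, there is a constant $c>0$ such that the following holds. Any $n$-way OCS with a guarantee $F_0$ satisfying $F_0(1)=1-1/n$ can be turned into
\begin{enumerate}
\item[(a)] an $n$-way OCS with a guarantee $F(k)\le\min\{F_0(k)+\varepsilon,\ \exp(-c\lambda^k)\}$, and into
\item[(b)] an $n$-way OCS with a guarantee $F(k)\le\min\{F_0(k)+\varepsilon,\ \exp(-c\lambda^k/k^{4n-2})\}$ that also satisfies $F(1)=1-1/n$.
\end{enumerate}
\end{theorem}

Independent uniform choices are a valid starting point for Theorem~\ref{thm:general}. In Section~\ref{sect:lower}, we show that part~(a) is tight up to the constant $c$.

\begin{theorem}[lower bound]\label{thm:lower}
Every guarantee $F$ of an $n$-way OCS satisfies $F(k)\ge\exp(-n(n-1)\ln n\cdot\lambda^k)$ for all $k$.
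\end{theorem}

These results have three limitations. First, we do not know whether the polynomial factor in part~(b) is necessary. Second, our constant $c$ is extremely small, so the doubly exponential term matters only for very long windows. The optimal values for short windows remain open; for example, the best possible $\delta_1$ lies between $0.086$ and $2/9$ (Remark~\ref{rem:two}). Third, we do not improve the best competitive ratio for edge-weighted matching in general graphs. Section~\ref{sect:apply} gives the consequences that we do obtain.

\subsection{Related Work}\label{ss:related}
A two-way $\gamma$-OCS is an OCS with guarantee $2^{-k}(1-\gamma)^{k-1}$. Fahrbach et al.~\cite{fahrbach} achieved $\gamma\approx0.109$. Gao et al.~\cite{gao} achieved $\gamma=0.167$ and ruled out $\gamma>1/4$. Shin and An~\cite{shinan} built their three-way OCS from two two-way instances. Using the algorithm of Gao et al.\ as the second instance raises their $\delta_1$ to about $0.045$. Blanc and Charikar~\cite{blanc} gave an $n$-way OCS for every $n$ and introduced guarantees specified by a general function $F$.

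Gao et al.\ also studied \emph{semi-OCS}, which bounds only the probability that an element has never been chosen. Besides the optimal two-way bound quoted above, they obtained a bound $\exp(-\Theta(y^3))$ for large total mass $y$ in the multiway setting. Feng, Li, Wu, and Zhou~\cite{feng} studied this approach on inputs of bounded degree. We claim no novelty for that weaker requirement. Two of our ideas come from Gao et al.: their optimal semi-OCS favors the element that has waited longer, and Theorem~\ref{thm:lower} extends their lower bound for $n=2$. Deriving a doubly exponential tail from the size of a witness is familiar from balanced allocations~\cite{azar,vocking}. Counting connected sets of rare events is a standard device; see, e.g., Beck~\cite{beck}.

\paragraph*{Recent related works.}
Huang, Patton, Yang, and Zhao~\cite{huang} select by a race between exponential clocks, which are independent across elements and negatively associated over time. They point out that the OCS of Blanc and Charikar fits their framework, and they obtain a ratio of $0.556$ for edge-weighted matching. Farhadi and Hajiaghayi~\cite{farhadi} report a ratio of $0.6$, the best that we know of. The algorithm behind our constants $\delta_1$ and $\delta_2$ follows the same principle as~\cite{blanc,huang}. We have not optimized it, and other choices within those frameworks may give better constants. Theorem~\ref{thm:general} applies to any such choice.

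\section{Preliminaries}\label{sect:prelim}
The input is a finite sequence of $n$-element sets, fixed before the algorithm draws its random bits. The members of the set given at a timestep are its \emph{participants}. The timesteps in which an element participates are its \emph{appearances}.

\begin{definition}[Guarantee]
A \emph{window} of $u$ is a nonempty set of consecutive appearances of $u$. An $n$-way OCS has \emph{guarantee} $F$ if, for every input, every element $u$, and all pairwise disjoint windows of $u$ of lengths $k_1,\dots,k_m$, the probability that $u$ is chosen in none of the windows is at most $\prod_{i=1}^mF(k_i)$.
\end{definition}

The condition $F(1)=1-1/n$ forces every single choice to be uniform. Disjoint windows are allowed to be adjacent. We may therefore \emph{cut} any window into shorter ones before applying a guarantee, and we may do so differently for different windows.

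Following~\cite{fahrbach}, the \emph{ex-ante graph} has the timesteps as its vertices. Two timesteps are adjacent if they are consecutive appearances of some element. This graph has maximum degree at most $2n$.

The next observation explains why comparing independent scores, as in~\cite{blanc,huang}, cannot give our results.

\begin{observation}\label{obs:scores}
Suppose that different elements generate their score sequences independently, that all scores have the same continuous distribution, and that the highest score wins. Then every guarantee satisfies $F(k)\ge e^{-k}$.
\end{observation}
\begin{proof}
Let $u$ appear $k$ times, each time with $n-1$ new elements. Let $Q_t$ be the quantile of its $t$-th score, which is uniform on $[0,1]$. By Jensen's inequality, $u$ is never chosen with probability
\[
\E\prod_{t=1}^k(1-Q_t^{n-1})\ge\exp\Big(\sum_{t=1}^k\E\ln(1-Q_t)\Big)=e^{-k}.\qedhere
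\]
\end{proof}

\section{Online Correlated Selection with Requests}\label{sect:alg}

\subsection{Algorithm}
Let $\A$ be an $n$-way OCS with guarantee $F_0$, where $F_0(1)=1-1/n$. Our algorithm has two parameters: an \emph{epoch length} $K$, to be fixed in Section~\ref{sect:general}, and a \emph{block length} $p\in\{1,n\}$. The choice $p=1$ gives Theorem~\ref{thm:general}(a), and $p=n$ gives Theorem~\ref{thm:general}(b). We fix a total order on the ground set for breaking ties, and we let
\[
g(\ell):=\lceil2\log_\lambda(\ell+2n)\rceil .
\]

The appearances of each element are divided into consecutive \emph{epochs} of $K$ appearances. At the start of an epoch, the element picks one of the $K$ positions uniformly at random. Each element $v$ also has a \emph{demand} $d_v$ and a \emph{level} $\ell_v$, both initially zero. Every timestep is passed to $\A$ and then processed as follows.
\begin{enumerate}
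\item Each participant $v$ that is at the position it picked issues a \emph{request}: we set $d_v:=2p-1$.
\item A participant is \emph{active} if its demand is positive. If no participant is active, the timestep is \emph{free}. We output the choice of $\A$ and skip the remaining steps.
\item Otherwise the timestep is \emph{busy}. Its \emph{owner} $b$ is the active participant of highest level, with ties going to the earliest in the fixed order. Every other active participant increases its level by one. The owner decreases $d_b$ by one and replaces $\ell_b$ by $\max(\ell_b-g(\ell_b),0)$. If $d_b$ is now zero, we set $\ell_b:=0$.
\item The timesteps owned by $b$ are divided into consecutive \emph{blocks} of $p$ timesteps. At the start of a block, one of its $p$ positions is \emph{marked} uniformly at random. If the current timestep is marked, we output $b$. Otherwise we output one of the other $n-1$ participants uniformly at random.
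\end{enumerate}
All random choices are independent of one another and of $\A$. An element with demand zero always has level zero. The level of an element \emph{at} a timestep means its level before Step~3.

\subsection{Overview of the Analysis}
We refer to the requests, demands, levels, and owners together as the \emph{schedule}. The schedule depends only on the input and on the positions picked in the epochs. It does not depend on which elements are actually chosen.

Fix an element $u$ for the rest of the analysis. We first condition on the schedule and show that $u$ can be missed throughout a long window only if it reaches a high level there. We then assign to each busy timestep a \emph{charge} that is exponential in the level, and we show that the total charge of a cluster of busy timesteps is at most its number of requests. Finally, we show that clusters with many requests are unlikely.

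\subsection{Conditioning on the Schedule}
A window of $u$ is \emph{starved} if $u$ owns at most $2p-2$ of its timesteps.

\begin{lemma}\label{lem:busy}
Condition on the schedule.
\begin{enumerate}
\item[(i)] In every window of $u$ that is not starved, $u$ is chosen at least once.
\item[(ii)] If $p=n$ and $B$ is a set of busy appearances of $u$, then $u$ is chosen in none of them with probability at most $(1-1/n)^{|B|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The timesteps that $u$ owns in a window are consecutive among all the timesteps that it owns. Any $2p-1$ such timesteps include a whole block, and hence a marked timestep. This proves~(i).

For (ii), different blocks use independent randomness. It thus suffices to consider the $j\ge1$ timesteps of $B$ that lie in one block. If the block belongs to $u$, then $u$ is missed in all of them with probability $1-j/n\le(1-1/n)^j$. Otherwise, $u$ is certainly missed at the marked timestep, and it is missed independently with probability $a:=\frac{n-2}{n-1}$ at each other timestep. By the AM--GM inequality, the probability in question is
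\[
\frac jn\,a^{j-1}+\Big(1-\frac jn\Big)a^j=a^{j-1}\Big(a+\frac{j}{n(n-1)}\Big)\le\Big(a+\frac1{n(n-1)}\Big)^j=\Big(1-\frac1n\Big)^j,
\]
where $0^0=1$.
\end{proof}

Let
\[
L(k):=k-2K-(2p-2)(g(k)+1).
\]

\begin{lemma}\label{lem:starved}
Suppose that $L(k)\ge0$. Every starved window of $u$ of length $k$ contains a timestep at which $u$ is active and has level at least $L(k)$.
\end{lemma}
\begin{proof}
We have $k\ge2K$, and the first $2K-1$ timesteps of the window contain a whole epoch. Hence $u$ issues a request at some position $j<2K$ of the window. Its demand is then $2p-1$. Later requests never lower the demand, and $u$ owns at most $2p-2$ timesteps of the window. Therefore its demand remains positive through the end of the window.

If $u$ has level at least $k$ at one of the positions $j,\dots,k$, we are done. Otherwise, consider the $k-j$ timesteps at positions $j,\dots,k-1$. Each one owned by $u$ lowers its level by at most $g(k)$, and each of the others raises its level by one. Its level at position $k$ is thus at least $k-j-(2p-2)(g(k)+1)\ge L(k)$.
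\end{proof}

\subsection{Charging to Requests}
A \emph{cluster} is a connected component of the subgraph of the ex-ante graph induced by the busy timesteps. Let
\[
\tau(\ell):=\frac{\lambda^\ell}{(\ell+2n)^2}.
\]
This function is increasing for $\ell\ge0$, because $(1+\frac1{2n})^2\le\lambda$. The \emph{charge} of a busy timestep $t$ with owner $b$ is
\[
\chi(t):=\begin{cases}
\dfrac1{4n}+\dfrac{\tau(\ell_b)}{2n} & \text{if } p=n,\\[2ex]
\dfrac12+\dfrac{\lambda^{\ell_u}}{4n^2} & \text{if } p=1 \text{ and $u$ is an active participant other than } b,\\[2ex]
\dfrac12 & \text{otherwise,}
\end{cases}
\]
where the levels are those at $t$. In all cases $\chi(t)\ge1/(4n)$.

\begin{lemma}\label{lem:charge}
Let $U$ be a union of clusters, and suppose that $r$ requests are issued at the timesteps of $U$. Then $|U|\le(2p-1)r$ and $\sum_{t\in U}\chi(t)\le r$.
\end{lemma}
\begin{proof}
Give each element a nonnegative potential that depends on its demand and level and vanishes when its demand is zero. We claim that
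\begin{equation}\label{eq:telescope}
\text{the total change in potential over the timesteps of $U$ is nonnegative.}
\end{equation}
Consider a maximal run of consecutive appearances of an element $v$ inside $U$. Just before the run, $v$ has demand zero. Otherwise $v$ would have been active at its previous appearance, which would then be busy and adjacent to the run, and hence in $U$. So the potential of $v$ is zero before the run and nonnegative after it. This proves \eqref{eq:telescope}.

First take the demand itself as the potential. A request adds at most $2p-1$, and each busy timestep removes one. Hence $|U|\le(2p-1)r$. We now bound the charges.

\medskip\noindent\emph{Case 1: $p=n$.}
Let $w(\ell):=\lambda^\ell/(\ell+n)$. A direct calculation gives
\begin{equation}\label{eq:increment}
(n-1)\big(w(\ell+1)-w(\ell)\big)=\frac{\ell+1}{\ell+n+1}\,w(\ell).
\end{equation}
Thus $w$ is increasing, and so is the right-hand side of \eqref{eq:increment}. We use the potential $d_v+w(\ell_v)-w(0)$. A request increases it by at most $2n-1$.

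Consider Step~3 of a timestep whose owner has level $\ell$. There are at most $n-1$ other active participants, and their levels are at most $\ell$. By \eqref{eq:increment}, they gain at most $\frac{\ell+1}{\ell+n+1}w(\ell)$ in total. The new level $\ell'$ of the owner is either $0$ or $\ell-g(\ell)$. In the first case $w(\ell')=1/n$. In the second case,
\[
w(\ell')\le\lambda^{\ell-g(\ell)}\le\tau(\ell)\le\frac{w(\ell)}{\ell+n+1}.
\]
The owner loses $1+w(\ell)-w(\ell')$. In both cases, Step~3 therefore decreases the total potential by at least
\[
1+w(\ell)-\frac1n-\frac{w(\ell)}{\ell+n+1}-\frac{\ell+1}{\ell+n+1}\,w(\ell)
=1-\frac1n+\frac{n-1}{\ell+n+1}\,w(\ell)\ge\frac12+\tau(\ell).
\]
The last expression equals $2n\chi(t)$. By \eqref{eq:telescope}, we get $2n\sum_{t\in U}\chi(t)\le(2n-1)r$.

\medskip\noindent\emph{Case 2: $p=1$.}
Let $a_v:=\lambda$ if $v$ precedes $u$ in the fixed order, and let $a_v:=1$ otherwise. In particular, $a_u=1$. We use the potential $\phi_v:=a_v\lambda^{\ell_v}$ if $d_v>0$, and $\phi_v:=0$ if $d_v=0$. A request increases it by at most $\lambda\le2$.

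In Step~3, the owner $b$ loses all of $\phi_b$, and every other active participant $v$ gains $(\lambda-1)\phi_v=\phi_v/(n-1)$. For such a participant, either $\ell_v<\ell_b$, or $\ell_v=\ell_b$ and $b$ precedes $v$. In both cases $\phi_v\le\phi_b$. So Step~3 never increases the total potential. For $v=u$, the same two cases give the stronger inequality $\lambda\phi_u\le\phi_b$. Hence, if $u$ is an active participant other than $b$, the total potential decreases by at least
\[
\frac{\phi_b-\phi_u}{n-1}\ge\frac{\lambda^{\ell_u}}{(n-1)^2}.
\]
By \eqref{eq:telescope}, the terms $\lambda^{\ell_u}/(4n^2)$ in the charges sum to at most $r/2$. The terms $1/2$ sum to $|U|/2\le r/2$.
\end{proof}

\subsection{Counting Clusters}

\begin{lemma}\label{lem:count}
Let $\theta\in(0,1]$ and $K\ge2^{6n^2+1}/\theta$. For any distinct timesteps $t_1,\dots,t_j$ and any positive reals $h_1,\dots,h_j$,
\[
\Pr\big[\text{every $t_i$ is busy and satisfies }\chi(t_i)\ge h_i\big]\le\theta^{\,h_1+\dots+h_j}.
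\]
\end{lemma}
\begin{proof}
We may assume $j\ge1$. Suppose that the event occurs. Let $U$ be the union of the clusters containing $t_1,\dots,t_j$, and let $r$ be its number of requests. By Lemma~\ref{lem:charge}, we have $r\ge r_0:=\lceil h_1+\dots+h_j\rceil\ge1$ and $|U|\le s:=2nr$.

For a fixed $r$, we count the possibilities for $U$ and its requests. Explore $U$ by breadth-first search from $t_1,\dots,t_j$. For each visited timestep, record which of its at most $2n$ neighbors lie in $U$. After padding, this is a string of $2ns$ bits that determines $U$. A request is specified by a timestep of $U$ and one of its participants, so there are at most $2^{ns}$ ways to specify the requests. In total there are at most $2^{3ns}=2^{6n^2r}$ possibilities.

Any $r$ specified requests are all issued with probability at most $K^{-r}$. Indeed, distinct epochs are independent, and two requests of one element in the same epoch cannot both be issued. The probability of the event is therefore at most
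\[
\sum_{r\ge r_0}\Big(\frac{2^{6n^2}}{K}\Big)^r\le\sum_{r\ge r_0}\Big(\frac\theta2\Big)^r\le\theta^{r_0}.\qedhere
\]
\end{proof}

\section{General Bound}\label{sect:general}

\subsection{Disjoint Windows}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume $\varepsilon\le1/(2n)$. Choose an integer $\ks\ge1$ with $(1-\frac1{2n})^{\ks}\le\varepsilon$, and let
\[
\theta:=(\varepsilon/\ks)^{4n}\le1/e,\qquad K:=\lceil2^{6n^2+1}/\theta\rceil .
\]
Choose $\kl>\ks$ such that $L(k)\ge0$ for all $k\ge\kl$. For such $k$, define
\[
h(k):=\frac{\lambda^{k-2K}}{4n^2}\quad\text{if }p=1,\qquad
h(k):=\frac{\tau(L(k))}{2n}\quad\text{if }p=n.
\]
A starved window of length $k\ge\kl$ contains a busy timestep of charge at least $h(k)$. This follows from Lemma~\ref{lem:starved}. For $p=1$, note that $u$ owns no timestep of a starved window. For $p=n$, note that the owner's level is at least that of $u$ and that $\tau$ is increasing.

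We first consider disjoint windows of $u$ whose lengths $k_i$ are all at most $\ks$ or at least $\kl$. We divide them into three classes. The class $I_1$ consists of the windows of length one if $p=n$, and is empty if $p=1$. The class $I_2$ consists of the remaining windows of length at most $\ks$. The class $I_3$ consists of the windows of length at least $\kl$. Let $\mathcal E$ be the event that $u$ is chosen in none of the windows.

Condition on the schedule. By Lemma~\ref{lem:busy}(i), $\mathcal E$ is impossible unless every window of $I_3$ is starved. The guarantee of $\A$ applies to those windows of $I_1\cup I_2$ that consist of free timesteps only, since $\A$ is independent of the schedule. Lemma~\ref{lem:busy}(ii) applies to the busy timesteps of $I_1$, whose outcomes are independent of $\A$. Let $X_i$ indicate that window $i$ contains a busy timestep, and let $Y_i$ indicate that it is starved. We obtain
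\[
\Pr[\mathcal E\mid\text{schedule}]\le\Big(1-\frac1n\Big)^{|I_1|}\prod_{i\in I_2}\big(F_0(k_i)+X_i\big)\prod_{i\in I_3}Y_i .
\]

Let $J\subseteq I_2$. Suppose that $X_i=1$ for all $i\in J$ and $Y_i=1$ for all $i\in I_3$. Then each window of $J$ contains a busy timestep of charge at least $1/(4n)$, and each window $i\in I_3$ contains one of charge at least $h(k_i)$. These timesteps are distinct because the windows are disjoint. A union bound over their positions and Lemma~\ref{lem:count} give
\[
\E\Big[\prod_{i\in J}X_i\prod_{i\in I_3}Y_i\Big]\le\prod_{i\in J}k_i\theta^{1/(4n)}\prod_{i\in I_3}k_i\theta^{h(k_i)}\le\varepsilon^{|J|}\prod_{i\in I_3}k_ie^{-h(k_i)}.
\]
Expanding the product over $I_2$ and taking expectations now yields
\begin{equation}\label{eq:product}
\Pr[\mathcal E]\le\Big(1-\frac1n\Big)^{|I_1|}\prod_{i\in I_2}\big(F_0(k_i)+\varepsilon\big)\prod_{i\in I_3}k_ie^{-h(k_i)}.
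\end{equation}

A window of length one contributes a factor of at most $1-\frac1{2n}$ to \eqref{eq:product}. By cutting it into windows of length one, we may thus let a window of any length $k$ contribute $(1-\frac1{2n})^k$. This is at most $\varepsilon$ when $k>\ks$. Let $F(k)$ be the smallest factor available for length $k$. Then $F$ is a guarantee of our algorithm, and $F(k)\le F_0(k)+\varepsilon$ for all $k$. If $p=n$, we also have $F(1)=1-1/n$.

It remains to estimate $h$. If $p=1$, then $h(k)=\Omega(\lambda^k)$. If $p=n$, then $g(k)+1\le2\log_\lambda(k+2n)+2$ and $L(k)\le k$, so
\[
h(k)\ge\frac{\lambda^{L(k)}}{2n(k+2n)^2}\ge\frac{\lambda^{k-2K-4n}}{2n(k+2n)^{4n-2}}=\Omega\Big(\frac{\lambda^k}{k^{4n-2}}\Big).
\]
The hidden constants depend only on $n$ and $\varepsilon$. For all sufficiently large $k$, we have $F(k)\le ke^{-h(k)}\le e^{-h(k)/2}$. The finitely many other values of $k$ are handled by decreasing $c$, since $F(k)\le1-\frac1{2n}$.
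\end{proof}

\subsection{The Three-Way Bound}
To obtain explicit constants, we wrap the following three-way OCS. Every element $v$ draws independent uniform digits $D_{v,0},D_{v,1},\ldots\in\{0,1,2\}$. At its $j$-th appearance, its score is $D_{v,j}-D_{v,j-1}$. The participant with the highest score is chosen. Ties are broken by a fresh uniformly random order of the three participants.

\begin{lemma}\label{lem:base}
This OCS has a guarantee $F_0$ with $F_0(1)=2/3$ and $F_0(k)\le0.40615\cdot0.5976^{\,k-2}$ for $k\ge2$.
\end{lemma}

The proof is in Appendix~\ref{app:base}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Write $\eta:=\eta_{0.086,\,0.019}$ and $\mu:=\frac23\cdot0.914\cdot0.981=0.597756$. For $k\ge2$, we have $\eta(k)=\eta(2)\mu^{k-2}\ge\mu^k$, where $\eta(2)>0.4062$. By Lemma~\ref{lem:base}, $F_0(k)<\eta(k)$ for all $k\ge2$. Moreover, there is $k^*\ge2$ such that $F_0(k)<\mu^k$ for all $k\ge k^*$. Choose $\varepsilon>0$ so small that
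\[
F_0(k)+\varepsilon\le\eta(k)\quad\text{for }2\le k<k^*,\qquad
F_0(k)+\varepsilon\le\mu^k\quad\text{for }k^*\le k<2k^*,
\]
and apply Theorem~\ref{thm:general}(b) with $n=3$.

A window of length $k<k^*$ contributes a factor of at most $\eta(k)$. A longer window can be cut into pieces with lengths in $[k^*,2k^*)$, and it then contributes at most $\mu^k\le\eta(k)$. Alternatively, any window can be left uncut, and it then contributes at most $\exp(-c(3/2)^k/k^{10})$. We take the better option for each window.
\end{proof}

\section{Lower Bound}\label{sect:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We construct a random input with $k$ stages. Stage $j$ has $s_j$ timesteps, where $s_k=1$ and $s_j=\lceil\lambda s_{j+1}\rceil$. The first stage consists of disjoint sets. For each timestep, we draw a uniformly random participant, called its \emph{guess}, independently of the algorithm. Stage $j+1$ consists of disjoint sets formed from participants of stage $j$ that were not guessed. This is possible because $(n-1)s_j\ge ns_{j+1}$.

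Since $s_j+n-1\le\lambda(s_{j+1}+n-1)$, we have $s_j\le n\lambda^{k-j}$. The total number of timesteps is therefore $N\le n(n-1)\lambda^k$.

Whatever has happened before, each guess equals the algorithm's choice with probability $1/n$. So all guesses are correct with probability $n^{-N}$. By averaging, there is a fixed sequence of guesses, and thus a fixed input, for which they are all correct with probability at least $n^{-N}$. Let $u$ be a participant of the last timestep other than its guess. This element appears exactly $k$ times and is never guessed. If all guesses are correct, it is never chosen. Hence $F(k)\ge n^{-N}$.
\end{proof}

\begin{remark}\label{rem:two}
No three-way OCS has guarantee \eqref{eq:eta} with $\delta_1>2/9$. To see this, present three disjoint triples, followed by a triple consisting of a uniformly random member of each. Before the last timestep, the expected number of its participants not yet chosen is $2$, and this number is zero with probability $1/27$. Afterwards its expectation is therefore at least $2-26/27=28/27$. By averaging, $F(2)\ge28/81=\frac49\cdot\frac79$.
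\end{remark}

\section{Application to Waiting Times and Online Bipartite Matching}\label{sect:apply}
Theorems~\ref{thm:general} and~\ref{thm:lower} determine, up to an additive constant, how long any element has to wait.

\begin{corollary}
Fix $n$, and consider inputs with at most $T$ timesteps. There is an $n$-way OCS that, with probability at least $1-1/T$, chooses every element in each of its windows of length $\log_\lambda\ln T+O(1)$. For every $n$-way OCS, there is an input on which, with probability $1-o(1)$, some element is missed throughout a window of length $\log_\lambda\ln T-O(1)$.
\end{corollary}
\begin{proof}
There are at most $nT$ windows of a given length. The first claim thus follows from Theorem~\ref{thm:general}(a) and a union bound.

For the second claim, take the largest $k$ with $n(n-1)\lambda^k\ln n\le\frac12\ln T$. Present $\lfloor T/N\rfloor$ independent copies of the random input of Section~\ref{sect:lower} on disjoint ground sets. Given the earlier copies, all guesses in a copy are correct with probability $n^{-N}\ge T^{-1/2}$. Since $N=O(\log T)$, this happens in some copy with probability $1-o(1)$. We then fix the guesses by averaging.
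\end{proof}

In edge-weighted online bipartite matching with free disposal, online vertices arrive with their weighted edges. Each is assigned to an offline neighbor upon arrival, and each offline vertex keeps its heaviest assigned edge. For an offline vertex $u$, let $W_k(u)$ be the largest $x$ such that some $k$ consecutively arriving edges of $u$ all have weight at least $x$. We set $W_k(u):=0$ if $u$ has fewer than $k$ edges.

\begin{corollary}
If every online vertex has at most $n$ neighbors, there is an online algorithm whose expected weight is at least $(1-\exp(-c\lambda^k))\sum_uW_k(u)$ for all $k$ simultaneously, where $c>0$ depends only on $n$.
\end{corollary}
\begin{proof}
Pad each neighborhood to size $n$ with new dummy elements and follow the OCS of Theorem~\ref{thm:general}(a). Apply its guarantee to the window that defines $W_k(u)$.
\end{proof}

The competitive ratios obtained from OCS in general graphs are governed by short windows, so the faster decay does not improve on the ratio $0.6$ of~\cite{farhadi}.

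\appendix
\section{Calculating $F_0(k)$}\label{app:base}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Fix disjoint windows of $u$. For each timestep $t$ in these windows, let $Z_t$ indicate that $u$ is not chosen at $t$. We bound $\E\prod_tZ_t$.

Each digit enters at most two scores, once with a plus sign and once with a minus sign. If it affects two of the indicators, then one of them is nondecreasing in it and the other is nonincreasing. For a nondecreasing $f_1$ and a nonincreasing $f_2$, Chebyshev's association inequality states that $\E[f_1(D)f_2(D)]\le\E f_1(D)\E f_2(D)$. We apply it with all other randomness fixed. It shows that replacing one occurrence of the digit by an independent copy cannot decrease $\E\prod_tZ_t$.

We make this replacement, one digit at a time, for all digits of elements other than $u$ and for all digits of $u$ that are shared by two different windows. The windows are then independent. Moreover, at every timestep $u$ faces two fresh independent scores, each distributed as the difference of two digits.

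A score takes the values $-2,\dots,2$ with probabilities $\frac19(1,2,3,2,1)$. Suppose that a fresh score is smaller than that of $u$ with probability $a$, and is at most that of $u$ with probability $b$. Then $u$ is chosen with probability $(a^2+ab+b^2)/3$. For the scores $-2,\dots,2$, it is thus missed with probabilities $\frac1{243}(242,230,180,95,26)$. Summing over the digits of $u$, a window of length $k$ contributes the factor
\[
F_0(k):=\frac{\one^{\top}M^k\one}{3\cdot729^k},\qquad
M:=\begin{pmatrix}180&95&26\\230&180&95\\242&230&180\end{pmatrix}.
\]
We compute
\begin{align*}
M\one&=(301,\ 505,\ 652)^\top,\\
M^2\one&=(119107,\ 222070,\ 306352)^\top,\\
M^3\one&=(50501062,\ 96470650,\ 135043354)^\top,\\
M^4\one&=(21766030114,\ 41809079890,\ 58717310224)^\top.
\end{align*}
Hence $F_0(1)=2/3$ and $F_0(2)=215843/729^2<0.40615$. Also,
\[
\frac{F_0(3)}{F_0(2)}=\frac{94005022}{215843\cdot729}<\frac{435.6}{729}<0.5976 .
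\]
Finally, $M^4\one\le435\,M^3\one$ holds in every coordinate. Since $M$ is nonnegative, it follows that $F_0(k+1)\le\frac{435}{729}F_0(k)$ for all $k\ge3$.
\end{proof}

\end{document}
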